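\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

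\title{\Large\bf An integral shift operator for the non-stationary elliptic Calogero-Sutherland equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for any number of variables, an explicit integral operator that maps solutions of the non-stationary elliptic Calogero-Sutherland equation with parameters $(g,\kappa)$ to solutions with parameters $(g+\kappa,\kappa)$. It reduces every coupling $g\in\Z+\kappa\Z$ to the known case of integer $g$. In particular, it gives elliptic generalizations of all Jack polynomials by integrals on each line $g=b\kappa$ with non-zero integer $b$, which was known for $b=1$. The range $\Z+\kappa\Z$ is optimal: outside it the solutions have dense poles for positive $\kappa$, and so admit no integral formula that is analytic in the parameters there.
\medskip

\noindent MSC class: 33E30, 33C67, 17B67, 81Q05
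\end{abstract}

\section{Introduction}
The {\em non-stationary elliptic Calogero-Sutherland (eCS) equation} is
\begin{equation}
\label{eCS}
\Bigl(\kappa\frac{\ii}{\pi}\frac{\partial}{\partial\tau}-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}+2g(g-1)\sum_{j<k}V(x_j-x_k)\Bigr)\psi=E\psi ,
\end{equation}
where $V(x)=\sum_{m\in\Z}1/\bigl(4\sin^2(x/2+\pi m\tau)\bigr)$ differs from the Weierstrass function by a function of $\tau$, $g\in\C$, and $\kappa\in\C\setminus\{0\}$. Put $z_j=\ee^{\ii x_j}$, $p=\ee^{2\pi\ii\tau}$ and $\theta(z)=\prod_{m\geq0}(1-p^mz)(1-p^{m+1}/z)$. The solutions of greatest interest have the form
\begin{equation}
\label{ansatz}
\psi=\Bigl(\prod_{j\neq k}\theta(z_j/z_k)\Bigr)^{g/2}\cP(z;p),
\end{equation}
with $\cP$ a symmetric function that becomes a Jack polynomial at $p=0$.

Atai \& Langmann \cite[Theorem~3.1]{AL20} represented such functions by integrals for $g>1/2$ and $\kappa=kg$, $k\in\Z_{\geq1}$. They reach all Jack polynomials only for $k=1$. The other known integrals for general $n$ are those of Felder \& Varchenko \cite{FV95}, which require integer $g$; see also Etingof \& Kirillov~Jr.\ \cite{EK94}. Thus complete families of integral solutions were available on the lines $g=\kappa$ and $g\in\Z$, and one would like to have them for all $(g,\kappa)$. We show that, for formulas analytic in the parameters, this is too much to ask, and that the true range is
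\[
g=a+b\kappa\qquad(a,b\in\Z).
\]

Our main result is an $(n-1)^2$-fold integral operator $\cS_g$, built from an $n\times n$ matrix of theta functions, such that
\[
f_{g+\kappa}=\cS_gf_g
\]
for arbitrary $g$ and $\kappa$ (Theorem~\ref{thm:shift}). Here $f_g$ is the asymptotically free solution of \eqref{eCS}. Since $f_g=f_{1-g}$ and $f_0=1$, iteration expresses $f_{a+b\kappa}$ through $f_a$, and it gives $f_{b\kappa}$ with no further input (Theorem~\ref{thm:lattice}). For $a\geq0$ we obtain in this way elliptic generalizations of {\em all} Jack polynomials, analytic for $|p|<1$ and meromorphic in complex $\kappa$ (Theorem~\ref{thm:Jack}). For a fixed irrational $g$, the values $\kappa=(g-a)/b$ so covered are dense in $\R$.

Theorem~\ref{thm:sharp} is the converse. It shows in particular that, for each $k\geq2$ and each $n\geq2$, the family in \cite{AL20} for $\kappa=kg$ {\em cannot} be completed by formulas analytic in $g>1/2$. The complete analogues of the case $\kappa=g$ lie on the lines $\kappa=g/k$.

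For $n=2$, integral transforms that shift the coupling by $\kappa$ follow from the kernel functions of Langmann \& Takemura \cite{LT12}; see \cite{FLNO09} for related integrals. Those kernels belong to the $BC_1$ model, which contains \eqref{eCS} only for $n=2$. We start instead from the description of $f_g$ as a trace, due to Etingof \& Kirillov~Jr.\ \cite{EK94,EK95}, and average over Hecke modifications. Such modifications are known to give B\"acklund transformations of the classical model \cite{LOZ03}. We parametrize them by products of the matrices called whirls in \cite{LP12}. The converse rests on a product formula for residues, analogous to the one for Virasoro blocks on the torus \cite{HJS10}. Explicit {\em series} for general parameters can be found in \cite{N11,S19}; we do not use them.

\medskip
\noindent{\bf Plan:} Section~\ref{sec:series} recalls the series solutions. The results are stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} says what remains open. The appendices contain two classical formulas (Appendix~\ref{app:special}), a determinant evaluation (Appendix~\ref{app:det}) and a convergence estimate (Appendix~\ref{app:conv}).

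\medskip
\noindent{\bf Notation:} We assume $n\geq2$. The standard basis of $\C^n$ is $e_1,\ldots,e_n$, the matrix units are $E_{jk}$, $\one=\sum_je_j$, and $\rho_j=(n+1-2j)/2$. Vectors in $(\C^*)^n$ are multiplied componentwise, $z^s=\prod_jz_j^{s_j}$, and $\hat z$ is the diagonal matrix with entries $z_j$. We write $(p;p)=\prod_{m\geq1}(1-p^m)$ and $\Delta(z)=\prod_{j<k}\theta(z_k/z_j)$. A vector $\lambda$ is {\em ordered} if $\lambda_1\geq\cdots\geq\lambda_n$.

\section{Series solutions (review)}
\label{sec:series}
\subsection{Asymptotically free solutions}
Let $q_j=z_{j+1}/z_j$ for $j<n$ and $q_n=pz_1/z_n$. The corresponding affine simple roots are $\alpha_j=e_j-e_{j+1}$ and $\alpha_n=e_n-e_1+\delta$. For $\gamma=\sum_jk_j\alpha_j=\bar\gamma+\ell\delta$, with $\bar\gamma\in\Z^n$, and for $s\in\C^n$, set
\[
q^\gamma=\prod_jq_j^{k_j}=z^{-\bar\gamma}p^\ell,\qquad \hgt\gamma=\sum_jk_j=\rho\cdot\bar\gamma+n\ell,\qquad s(\gamma)=s\cdot\bar\gamma+\kappa\ell .
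\]
We write $\gamma\geq0$ if all $k_j\geq0$. The set $\sR_+$ of positive real roots consists of all $e_j-e_k+\ell\delta\geq0$ with $j\neq k$.

We have $\sum_{j<k}V(x_j-x_k)=-\sum_{\beta\in\sR_+}q^\beta/(1-q^\beta)^2$. Hence $\psi=z^sf_g$, with
\[
f_g(z,p|s)=\sum_{\gamma\geq0}\varphi_\gamma q^\gamma,\qquad\varphi_0=1,
\]
is a formal solution of \eqref{eCS} with $E=s\cdot s$ exactly when
\begin{equation}
\label{rec}
\cE(\gamma)\varphi_\gamma=g(g-1)\sum_{\beta\in\sR_+}\sum_{k\geq1}k\,\varphi_{\gamma-k\beta},\qquad \cE(\gamma)\equiv\tfrac12\bar\gamma\cdot\bar\gamma-s(\gamma).
\end{equation}
This defines $\varphi_\gamma$ as a polynomial in $g$ of degree at most $2\hgt\gamma$, with coefficients rational in $(s,\kappa)$. Clearly $f_g=f_{1-g}$ and $f_0=f_1=1$. The $\tau$-dependent eigenvalue used in \cite{AL20} results from multiplying $\psi$ by $(p;p)^{-g^2n(n-1)/\kappa}$.

\subsection{Elliptic Jack functions}
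\label{sec:Jack}
For ordered $\lambda\in\Z^n$ define
\begin{equation}
\label{Pdef}
\cP_\lambda(z;p)\equiv z^\lambda\Delta(z)^{-g}f_g(z,p|\lambda+g\rho).
\end{equation}
Its coefficients are rational in $(g,\kappa)$, because $\cE(\gamma)\neq0$ for $\gamma>0$, $s=\lambda+g\rho$ and generic $(g,\kappa)$. The prefactor in \eqref{ansatz} is a constant times $z^{g\rho}\Delta^g$, so $\cP_\lambda$ gives a formal solution of that form.

To see that $\cP_\lambda$ is symmetric, insert $\psi=z^{g\rho}\prod_{j<k}(1-z_k/z_j)^g\sum_\ell p^\ell u_\ell(z)$ into \eqref{eCS}. This gives
\begin{equation}
\label{rec2}
(H_0-E-2\kappa\ell)u_\ell=\sum_{m=1}^{\ell}V_mu_{\ell-m},
\end{equation}
where $V_m$ is symmetric and $p^mV_m\in\C[q]$. The Sutherland operator $H_0$ is triangular on the symmetric monomials $m_\mu$, with eigenvalues $(\mu+g\rho)\cdot(\mu+g\rho)$, and its eigenfunctions are the Jack (Laurent) polynomials $P^{(1/g)}_\mu$ \cite{Mac95}. For generic parameters and $u_0=P_\lambda^{(1/g)}$, we can therefore solve \eqref{rec2} by symmetric $u_\ell$ with $p^\ell u_\ell\in z^\lambda\C[q]$. By uniqueness in \eqref{rec}, $\cP_\lambda$ is a power series in $p$ whose coefficients are symmetric Laurent polynomials, and its constant term is $P^{(1/g)}_\lambda$.

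\section{Result}
\label{sec:result}
The integration variables are $t_1,\ldots,t_{n-1}\in(\C^*)^n$, subject to $\sum_jt_{kj}=1$. Each $t_k$ runs over the compact Pochhammer cycle $\mathcal C$ of Appendix~\ref{app:special}. With the convention $s_{j+n}=s_j-\kappa$, define the Dirichlet average
\begin{equation}
\label{av}
\langle F\rangle_g\equiv\frac1{\cN}\int_{\mathcal C^{n-1}}F(t)\prod_{k=1}^{n-1}\prod_{j=1}^nt_{kj}^{\omega_{kj}-1}\,dt,\qquad \omega_{kj}\equiv g+s_j-s_{j+k},
\end{equation}
where
\[
\cN=\prod_{k=1}^{n-1}\frac{\prod_j(1-\ee^{-2\pi\ii\omega_{kj}})\Gamma(\omega_{kj})}{\Gamma(ng+k\kappa)} .
\]
We call it {\em non-degenerate} if $\cN\neq0$, that is, if no $\omega_{kj}$ lies in $\Z_{\geq1}$ and no $ng+k\kappa$ lies in $\Z_{\leq0}$. The average of a Laurent monomial is rational in the parameters:
\begin{equation}
\label{mom}
\Bigl\langle\prod_{k,j}t_{kj}^{m_{kj}}\Bigr\rangle_g=\prod_k\frac{\prod_j(\omega_{kj})_{m_{kj}}}{(ng+k\kappa)_{m_{k1}+\cdots+m_{kn}}},\qquad (x)_m=\frac{\Gamma(x+m)}{\Gamma(x)}.
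\end{equation}

To define the integrand, let $v_1=\one$, $v_{k+1}=t_kv_k$, and
\begin{equation}
\label{A}
\Lambda=\sum_{j<n}E_{j,j+1}+\xi E_{n1},\qquad W_k=1-\hat v_k\Lambda\hat v_k^{-1},\qquad A(\xi)=W_n\cdots W_1=U-\xi L .
\end{equation}
Here $U$ is upper unitriangular and $L$ is lower triangular, with
\begin{equation}
\label{T}
L_{jj}=(-1)^{n-1}T_j,\qquad T_j=\prod_{k=1}^{n-1}\frac{t_{kj}}{t_{k,j-k}}\quad(\text{second index modulo }n).
\end{equation}
Since $\det A=(1-\xi)^n$, the matrix $X=UL^{-1}$ is unipotent. Let $\Theta(\zeta)$ be the matrix whose $j$-th column is $\theta(\zeta X/z_j)e_j$. Define $C$ and $y_1,\ldots,y_n$ by
\begin{equation}
\label{Cy}
\det\Theta(\zeta)=C\prod_{j=1}^n\theta(\zeta/y_j),\qquad \frac{y_j}{L_{jj}z_j}\to1\quad(q\to0).
\end{equation}
Let $c_j$ span the kernel of $\Theta(y_j)$, and let $\cH$ be the matrix whose $j$-th column is $\lim_{\xi\to1}A(\xi)^{-1}\theta(\xi y_j\hat z^{-1})c_j$. The number
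\[
Q\equiv\det\cH\prod_{j=1}^n(\cH^{-1}\one)_j
\]
does not depend on the normalization of the $c_j$. The shift operator is
\begin{equation}
\label{S}
(\cS_gf)(z,p)\equiv\Bigl\langle C^{\kappa-n}\,Q^{-g}\,\frac{\Delta(z)}{\Delta(y)}\prod_{j=1}^n\Bigl(\frac{y_j}{L_{jj}z_j}\Bigr)^{s_j-\rho_j}f(y,p)\Bigr\rangle_g .
\end{equation}

\begin{theorem}
\label{thm:shift}
(a) The functions $y_j/(L_{jj}z_j)$, $C$ and $Q$ are well defined and analytic in a neighbourhood of $q=0$, which is uniform for $t$ in compact sets. They equal $1$ at $q=0$, and their Taylor coefficients are Laurent polynomials in $t$.

\noindent(b) As power series in $q$ with coefficients rational in $(g,s,\kappa)$,
\begin{equation}
\label{shift}
f_{g+\kappa}(\,\cdot\,|s)=\cS_gf_g(\,\cdot\,|s).
\end{equation}
If $f_g$ converges near $q=0$ and the average is non-degenerate, then \eqref{shift} is an identity of analytic functions for small $q$.
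\end{theorem}

For $\beta\in\sR_+$ and $r\in\Z_{\geq1}$, let $H_{\beta,r}$ be the hyperplane $s(\beta)=r$ in $(s,\kappa)$-space.

\begin{theorem}
\label{thm:lattice}
Let $a,b\in\Z$. Then
\begin{equation}
\label{iter}
f_{a+b\kappa}=\begin{cases}\cS_{a+(b-1)\kappa}\cdots\cS_{a+\kappa}\,\cS_a\,f_a&(b>0),\\
\cS_{1-a+(|b|-1)\kappa}\cdots\cS_{1-a+\kappa}\,\cS_{1-a}\,f_a&(b<0).\end{cases}
\end{equation}
The series $f_{a+b\kappa}$ converges to a meromorphic function in the region $|q_j|<1$, $s\in\C^n$, $\kappa\neq0$. Its poles are at most simple, and they lie on the locally finite family of hyperplanes $H_{\beta,r}$ with
\begin{equation}
\label{polar}
\hgt\beta<n|b|\quad\text{or}\quad r<\max(a,1-a).
\end{equation}
\end{theorem}

For $a\in\{0,1\}$ we have $f_a=1$, so \eqref{iter} is an explicit $|b|(n-1)^2$-fold integral. For other $a$ the input is the solution for integer coupling, which is the case treated in \cite{EK94,FV95}. Our proofs do not use the integrals of those papers.

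\begin{theorem}
\label{thm:Jack}
Let $a,b\in\Z$, $g=a+b\kappa$, and let $\lambda\in\Z^n$ be ordered. If $a<0$, assume that $\lambda_j-\lambda_{j+1}>2|a|$ for all $j$. Then the following hold.

\noindent(a) The series $\cP_\lambda$ converges to a symmetric analytic function in the region
\[
|p|<|z_j/z_k|<1/|p|\quad(j\neq k),\qquad|p|<1.
\]
It is meromorphic in $\kappa\in\C\setminus\{0\}$, with no poles outside $\QQ$.

\noindent(b) With $\cP=\cP_\lambda$, the function \eqref{ansatz} solves \eqref{eCS} for $E=\sum_j(\lambda_j+g\rho_j)^2$. Moreover, $\cP_\lambda(z;0)=P^{(1/g)}_\lambda(z)$.

\noindent(c) If $b\geq1$, then $\cP_\lambda$ is $z^\lambda\Delta^{-g}$ times the integral \eqref{iter} at $s=\lambda+g\rho$. If $b\leq0$, then
\[
\cP_\lambda=\Delta^{-g}\sum_{\mu:\ \mu+a\rho\,\in\, S_n(\lambda+a\rho)}d_\mu(\kappa)\,z^\mu p^{|b|\rho\cdot(\lambda-\mu)}f_{a+b\kappa}(z,p|s)\Big|_{s=\mu+g\rho}
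\]
with rational functions $d_\mu$ and $d_\lambda=1$. All averages that occur are non-degenerate for $\kappa\notin\QQ$.
\end{theorem}

\begin{theorem}
\label{thm:sharp}
(a) Fix an irrational $\kappa>0$ and $g\notin\Z+\kappa\Z$. Then every hyperplane $s(\beta)=r$ is a pole of $\varphi_{r\beta}$. Consequently, no multiple $c(s)f_g$ with $c\not\equiv0$ has all its coefficients analytic in a fixed neighbourhood of a real point $s$.

\noindent(b) Let $(a,b)\in\R^2\setminus\Z^2$, let $G>2|a|$ be an integer, and let $\lambda=G(n-1,\ldots,1,0)$. Then either the line $g=a+b\kappa$ is a pole of some coefficient of $\cP_\lambda$, or the poles of the coefficients restricted to this line are dense in
\[
J=\{\kappa>0:\ b\kappa<G+a\}.
\]
If $b>0$ the second alternative holds, and more is true. No solution \eqref{ansatz} with this $E$ has the form $\cP=c(\kappa)P^{(1/g)}_\lambda+\sum_{\ell\geq1}p^\ell\cP^{(\ell)}$, with $c\not\equiv0$ and the symmetric Laurent polynomials $\cP^{(\ell)}$ all analytic in $\kappa$ in a disc meeting $J$.
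\end{theorem}

An integral over a compact cycle is analytic in the parameters on which its integrand depends analytically. This applies to the integrals in \cite{AL20}, and to \eqref{iter} with $a\in\{0,1\}$ once the factors $1/\cN$ are removed. Theorem~\ref{thm:sharp} rules out all formulas of this kind. The lines $\kappa=kg$ of \cite{AL20} are the case $(a,b)=(0,1/k)$.

\begin{remark}
Both directions can be checked at first order for $n=2$. Write $(t_{11},t_{12})=(t,t')$ and $s_{12}=s_1-s_2$. For $p=0$ and to first order in $q_1$, we have $y_1/(L_{11}z_1)=1-q_1/t^2$, $C=1$ and $Q=1+2q_1t'/t^2$. Then \eqref{shift} reads
\[
1+\frac{(g+\kappa)(g+\kappa-1)}{1-s_{12}}=\Bigl\langle t^{-2}\Bigl[1-s_{12}-2gt'+\Bigl(1+\frac{g(g-1)}{1-s_{12}}\Bigr)t'^2\Bigr]\Bigr\rangle_g,
\]
in agreement with \eqref{mom}. On the other hand, $\lambda=(1,0)$ and $\kappa=2g$ give $\varphi_{\alpha_2}=g(g-1)/(2-g)$, which has a pole at $g=2$.
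\end{remark}

\section{Proof}
\label{sec:proof}
\subsection{Definitions and preliminary remarks}
Let $\hat{\mathfrak g}=\mathfrak{sl}_n[\xi^{\pm1}]\oplus\C K$, where the bracket of two loops $F_1,F_2$ has the central term $K\Res_{\xi=0}\tr(F_1'F_2)$. The loop $E_{jk}\xi^\ell$ has root $e_j-e_k+\ell\delta$, and $\mathfrak n_\pm$ are the sums of the positive and negative root spaces. Let $M=\bigoplus_{\gamma\geq0}M_\gamma$ be the Verma module with highest weight $s-\rho$ and level $K=\kappa-n$, where $M_\gamma$ lies $\gamma$ below the highest weight. Let $\hat M=\prod_\gamma M_\gamma$, and let $\sq$ act on $M_\gamma$ as $q^\gamma$. We take $(s,\kappa)$ generic, so that $M$ is irreducible. We use two published results.

\medskip
\noindent{\bf(F1)} \cite{EK94,EK95} There is a unique family $\Phi_g(u):M\to\hat M$, $u\in(\C^*)^n$, with the following properties. Its matrix elements are $\prod_ju_j^{-g}$ times Laurent polynomials in $u$ of degree zero, the one between highest weight vectors is $\prod_ju_j^{-g}$, and
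\begin{equation}
\label{inter}
[F,\Phi_g(u)]=\partial_{F(1)u}\Phi_g(u)\qquad(F\in\mathfrak{sl}_n[\xi^{\pm1}]),
\end{equation}
with $\partial_w$ the derivative in the direction $w$. The Laurent polynomials depend polynomially on $g$, and
\begin{equation}
\label{EK}
\Tr\bigl(\Phi_g(u)\sq\bigr)=\frac{f_g(z,p|s)}{(p;p)^{n-1}\Delta(z)}\prod_ju_j^{-g}.
\end{equation}

\noindent{\bf(F2)} The determinant of the Shapovalov form on $M_{r\beta}$ vanishes to first order on $H_{\beta,r}$ \cite{KK79}. On $H_{\beta,r}$ there is a singular vector in $M_{r\beta}\subset M\cong U(\mathfrak n_-)$ that depends polynomially on $(s,\kappa)$ and has the value $1$ under the character $\varepsilon$ of $U(\mathfrak n_-)$ sending all Chevalley generators to $1$ \cite{MFF86}.

\subsection{Outline of the proof}
The loop $B=A(\xi)/(1-\xi)$ has determinant $1$ and is singular only at $\xi=1$, where $\Phi_g$ is inserted. We place its expansions at $\infty$ and at $0$ to the left and to the right of $\Phi_g$, and show that the Dirichlet average of the result is $\Phi_{g+\kappa}$ (Lemma~\ref{lem:inter}). Under the trace, the two expansions only replace $z$ by $y$, up to an explicit factor (Lemma~\ref{lem:trace}). This proves Theorem~\ref{thm:shift}.

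The shift identity then gives a difference equation in $g$ for each residue of $f_g$, which we solve in Lemma~\ref{lem:res}. The other three theorems follow by deciding when these residues vanish.

\subsection{Proof of Theorem~\ref{thm:shift}}
Let $B_+$ and $B_-$ be the expansions of $B$ at $\xi=0$ and $\xi=\infty$, and let $L_0$ be the diagonal part of $L$. Then $B_+$ and $L_0^{-1}B_-$ are exponentials of series in $\mathfrak n_+$ and $\mathfrak n_-$, respectively. We let $L_0$ act on $M_\gamma$ as $T^{-\bar\gamma}$. This defines operators $\pi(B_+)$ on $M$ and $\pi(B_-)$ on $\hat M$.

\subsubsection{The intertwiner}
In the next lemma we add a variable $t_n$, with exponents $\omega_{nj}=g+\kappa$. We use \eqref{A} with $v_k=u/(t_k\cdots t_n)$ and $v_{n+1}=u$, so that still $v_{k+1}=t_kv_k$. Averages are defined by \eqref{mom}.

\begin{lemma}
\label{lem:inter}
$\displaystyle\Phi_{g+\kappa}(u)=\prod_ju_j^{-g-\kappa}\,\Bigl\langle\prod_jv_{1j}^g\;\pi(B_-)\Phi_g(v_1)\pi(B_+)^{-1}\Bigr\rangle_g$.
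\end{lemma}

\begin{proof}
The right-hand side has matrix elements of the form and normalization required in (F1). It thus suffices to verify \eqref{inter}, and we may take $F$ real.

{\em Step 1: a vector field.} Let $\bar v_k$ be the row vector with entries $1/v_{kj}$. From $\Lambda^n=\xi$ we get
\[
\bar v_kW_k(1)=0,\qquad W_k^{-1}=\frac{v_k\bar v_k}{1-\xi}+\text{const}.
\]
Put $F_n=F$. For $k=n,\ldots,1$, define a vector field $\sd$ and loops $F_{k-1}$ by
\[
\sd u=F(1)u,\qquad \sd\bar v_k=-\bar v_kF_k(1),\qquad F_{k-1}=W_k^{-1}(F_kW_k-\sd W_k).
\]
At $\xi=1$ we have $\bar v_k(F_kW_k-\sd W_k)=(\bar v_kF_k+\sd\bar v_k)W_k=0$, so $F_{k-1}$ is a Laurent polynomial. It is traceless because $\det W_k=1-\xi$. The residue at $\xi=1$ of $\sd W_k^{-1}=F_{k-1}W_k^{-1}-W_k^{-1}F_k$ gives $\sd v_k=F_{k-1}(1)v_k$.

It follows that $\sd$ annihilates $\bar v_kv_{k+1}=\sum_jt_{kj}$. It preserves the volume $d^nu\prod_kd^n\bar v_k$, since $F_k$ is traceless and depends only on $v_{k+1},\ldots,v_n$. Finally, $\sd A=FA-AF_0$.

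{\em Step 2: the commutator.} In $\hat{\mathfrak g}$, conjugation $F\mapsto B_\pm^{-1}FB_\pm$ produces the loop $F_0+B_\pm^{-1}\sd B_\pm$ and the central term $-K$ times the coefficient of $\xi^{-1}$ in $\tr(B_\pm'B_\pm^{-1}F)$. These two coefficients differ by a residue at $\xi=1$. Also $[F_0,\Phi_g(v_1)]=\sd\Phi_g(v_1)$ by Step~1. Hence $\cO=T^{s-\rho}\pi(B_-)\Phi_g(v_1)\pi(B_+)^{-1}$ satisfies
\begin{equation}
\label{comm}
[F,\cO]=\sd\cO-K\chi\cO,\qquad\chi=\Res_{\xi=1}\tr(A'A^{-1}F).
\end{equation}

{\em Step 3: computing $\chi$.} Write $\{\cdot\}=\Res_{\xi=1}\xi^{-1}\tr(\cdot)$. If the trace has no pole other than $\xi=1$, this is its value at $\infty$ minus its value at $0$. Let $\nabla=\xi\partial_\xi+\frac1n[\hat\rho,\cdot\,]$. Since $A^{-1}FA=F_0+A^{-1}\sd A$,
\[
\{(\nabla A)A^{-1}F\}=\chi-\tfrac1n\{\hat\rho A^{-1}\sd A\}=\chi-\tfrac1n\sd\log T^\rho .
\]
On the other hand, $\nabla\Lambda=\Lambda/n$ gives $(\nabla W_k)W_k^{-1}=(1-W_k^{-1})/n$. With $A_k=W_n\cdots W_{k+1}$, the loop $A_k^{-1}FA_k=F_k+A_k^{-1}\sd A_k$ is traceless, and so
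\[
\{(\nabla A)A^{-1}F\}=-\frac1n\sum_k\bigl(\{W_k^{-1}F_k\}+\{W_k^{-1}A_k^{-1}\sd A_k\}\bigr).
\]
Expand $W_k^{-1}A_k^{-1}\sd A_k$ in powers of $\Lambda$ with diagonal coefficients. Only positive powers occur at $0$ and only negative powers at $\infty$, so the second term vanishes. The first is $\{W_k^{-1}F_k\}=-\bar v_kF_k(1)v_k=-\sd\log\det\hat v_k$. Thus $n\chi=\sd\log(T^\rho\prod_k\det\hat v_k)$, and \eqref{comm} becomes
\[
[F,\tilde\cO]=\sd\tilde\cO,\qquad\tilde\cO=\Bigl(T^\rho\prod_{k=1}^n\det\hat v_k\Bigr)^{-K/n}\cO .
\]

{\em Step 4: integration.} For fixed $u$ we have $\prod_kd^n\bar v_k=\prod_k(\det\hat v_k)^{-1}\prod_{k,j}dt_{kj}/t_{kj}$. So $\tilde\cO\prod_kd^n\bar v_k$ is the operator averaged in the lemma, times $\prod_{k,j}dt_{kj}/t_{kj}$, times
\[
T^{s-\kappa\rho/n}(\det\hat v_1)^{-g}\prod_k(\det\hat v_k)^{-\kappa/n}=\prod_ju_j^{-g-\kappa}\prod_{k,j}t_{kj}^{\omega_{kj}} .
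\]
Indeed, by \eqref{T} the first factor contributes $s_j-s_{j+k}-k\kappa/n$ to the exponent of $t_{kj}$, and the others contribute $g+k\kappa/n$.

Take $u$ positive and integrate over the simplices $t_{kj}>0$, $\sum_jt_{kj}=1$. For a fixed matrix element and large $\Re g$ there are no boundary terms. By Step~1, the integral of $\sd\tilde\cO$ is then $\partial_{F(1)u}$ applied to the integral of $\tilde\cO$. The normalized moments on the simplices are \eqref{mom}, so \eqref{inter} holds for such $g$. Both sides are rational in $g$, apart from the common factor $\prod_ju_j^{-g-\kappa}$, so it holds in general.
\end{proof}

\subsubsection{The trace}
Multiplying all $v_k$ by one vector conjugates the averaged operator by a diagonal matrix, which commutes with $\sq$. In its trace against $\sq$ we may therefore return to $v_1=\one$, and $t_n$ drops out. In view of \eqref{EK}, the formal identity \eqref{shift} follows from Lemma~\ref{lem:inter} and the next lemma. The analytic identity then follows by termwise integration over the compact cycle.

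\begin{lemma}
\label{lem:trace}
Theorem~\ref{thm:shift}(a) holds, and
\[
\Tr\bigl(\pi(B_-)\Phi_g(\one)\pi(B_+)^{-1}\sq\bigr)=C^KQ^{-g}\prod_j\Bigl(\frac{y_j}{L_{jj}z_j}\Bigr)^{s_j-\rho_j}\frac{f_g(y,p|s)}{(p;p)^{n-1}\Delta(y)} .
\]
\end{lemma}

\begin{proof}
{\em Step 1: diagonalization.} For a loop $F$ put
\[
F^{\rm in}=\hat z^{-1/2}F(p^{1/2}\xi)\hat z^{1/2},\qquad F^{\rm out}=\hat z^{1/2}F(p^{-1/2}\xi)\hat z^{-1/2}.
\]
These maps multiply the component with root $\beta$ by $q^{\beta/2}$ and $q^{-\beta/2}$. On $M$ they are $\sq^{-1/2}F\sq^{1/2}$ and $\sq^{1/2}F\sq^{-1/2}$.

Let $\sigma=\sigma_-+\sigma_0+\sigma_+$ be a traceless loop with absolutely summable coefficients, split according to the sign of the root. Put $\eta=\sigma_+^{\rm in}+\sigma_-^{\rm out}$ and consider the equation
\begin{equation}
\label{diag}
(B_+^{\rm in})^{-1}B_-^{\rm out}=\ee^{\eta^{\rm in}}L_0\,\ee^{\sigma_0}\,\ee^{-\eta^{\rm out}}.
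\end{equation}
Both sides have determinant $1$ and are analytic in $(\sigma,t,q^{1/2})$ near $q=0$. At $q=0$ the equation is $L_0=\ee^{\sigma_-}L_0\ee^{\sigma_0}\ee^{-\sigma_+}$, whose linearization at $\sigma=0$ is invertible. The implicit function theorem gives an analytic solution $\sigma$ vanishing at $q=0$. Solving order by order shows that its Taylor coefficients are Laurent polynomials in $\xi$ and $t$. We set
\[
\hat y=\hat zL_0\ee^{\sigma_0},\qquad h=\ee^\eta,\qquad w=h(1)^{-1}\one .
\]

{\em Step 2: the trace.} By the Baker-Campbell-Hausdorff formula in $\hat{\mathfrak g}[[q^{1/2}]]$, equation \eqref{diag} holds for operators after multiplying its right-hand side by $\ee^{cK}$. The series $c$ has no constant term and does not depend on the module, and its coefficients are Laurent polynomials in $t$.

The series $\tilde\Phi(u)=\sq^{1/2}\Phi_g(u)\sq^{1/2}$ has coefficients of finite rank, so the trace is cyclic. Exponentiating \eqref{inter} gives $\ee^{-\eta^{\rm out}}\tilde\Phi(\one)\ee^{\eta^{\rm in}}=\tilde\Phi(w)$. The trace in the lemma is therefore
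\begin{equation}
\label{trc}
\Tr\bigl(\tilde\Phi(\one)\pi(B_+^{\rm in})^{-1}\pi(B_-^{\rm out})\bigr)=\ee^{cK}\Tr\bigl(\Phi_g(w)\,\sq\,\pi(L_0)\ee^{\sigma_0}\bigr).
\end{equation}
The operator $\sq\,\pi(L_0)\ee^{\sigma_0}$ is $\prod_j(y_j/L_{jj}z_j)^{s_j-\rho_j}$ times the operator $\sq$ with $z$ replaced by $y$. By \eqref{EK} we obtain the claimed formula, with $\ee^c$ and $\prod_jw_j$ in place of $C$ and $Q$.

{\em Step 3: identification.} Appendix~\ref{app:det} shows that $\det\Theta(\zeta)=\ee^c\prod_j\theta(\zeta/y_j)$. So $y$ is as in \eqref{Cy} and $\ee^c=C$; in particular the series $c$ converges. The zeros $y_j$ are simple for small $q$, so $\Theta(y_j)$ has a one-dimensional kernel.

The matrix $\phi(\xi)=\theta(\xi)B(\xi)h(\xi)$ is analytic for $|p|^{1/2}<|\xi|<|p|^{-1/2}$ and continuous up to the boundary. By \eqref{diag}, $\phi(p\xi)=-\xi^{-1}\hat z\phi(\xi)\hat y^{-1}$ on the outer circle. Comparing Laurent coefficients, its $j$-th column is $\theta(\xi y_j\hat z^{-1})c_j$ for some vector $c_j\neq0$. As $A=(X-\xi)L$, the matrix $(\xi-X)^{-1}\phi$ is regular at $\xi=1$. The residue of its $j$-th column there is $\Theta(y_j)c_j$, which must vanish. Hence $\cH=(p;p)^2h(1)$, and $\det h=1$ gives $Q=\prod_jw_j$.

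These descriptions of $y$, $C$ and $Q$ involve no square roots, so the three functions in Theorem~\ref{thm:shift}(a) are analytic in $q$ itself.
\end{proof}

\subsection{Poles and residues}
\begin{lemma}
\label{lem:res}
For $\kappa\neq0$, the poles of $\varphi_\gamma$ are at most simple and lie on the hyperplanes $H_{\beta,r}$ with $r\beta\leq\gamma$. At generic points of $H_{\beta,r}$, the series $f_g(\,\cdot\,|s-r\bar\beta)$ is regular, and $(s(\beta)-r)f_g$ takes the value $R(g)\,q^{r\beta}f_g(\,\cdot\,|s-r\bar\beta)$, where
\begin{equation}
\label{res}
R(g)=\frac{\Pi(g)}{N_{\beta,r}},\qquad\Pi(g)=\prod_{\alpha\in I}\ \prod_{j=1}^{r\bar\alpha\cdot\bar\beta}\bigl(g+s(\alpha)-j\bigr).
\end{equation}
Here $I=\{\alpha\in\sR_+:\hgt\alpha<(\bar\alpha\cdot\bar\beta)\hgt\beta\}$, and $N_{\beta,r}$ is a non-zero polynomial on $H_{\beta,r}$ that does not depend on $g$.
\end{lemma}

\begin{proof}
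The exponents $\omega_{kj}$ are the numbers $g+s(\alpha)$ with $\alpha\in\mathcal A=\{\alpha\in\sR_+:\hgt\alpha<n\}$, and $\sR_+$ is the disjoint union of the sets $\mathcal A+j\delta$, $j\geq0$. Start from $f_0=1$ and apply \eqref{shift} and \eqref{mom} repeatedly. For $g\in\kappa\Z_{\geq0}$ we find that the poles of $\varphi_\gamma$ that involve $s$ are simple and lie on the $H_{\beta,r}$. Lagrange interpolation extends this to all $g$.

By \eqref{rec}, each polar hyperplane is also given by $\cE(\gamma')=0$ for some $0<\gamma'\leq\gamma$. This equation is independent of $s$ only if it reads $\kappa=0$, and it defines $H_{\beta,r}$ only if $\gamma'=r\beta$. This proves the first claim. At generic points of $H_{\beta,r}$ the residue solves \eqref{rec} with zero constant term, and $\cE(\gamma')\neq0$ unless $\gamma'\in\{0,r\beta\}$. So the residue has the stated form, with a polynomial $R(g)$.

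Let $\mathsf w\alpha=\alpha-(\bar\alpha\cdot\bar\beta)\beta$ be the reflection in $\beta$. The leading term of the residue of \eqref{shift} gives
\begin{equation}
\label{diffeq}
R(g+\kappa)=R(g)\bigl\langle T^{-r\bar\beta}\bigr\rangle_g=R(g)\prod_{\alpha\in\mathcal A}\frac{\Gamma(g+s(\mathsf w\alpha))}{\Gamma(g+s(\alpha))}.
\end{equation}
The set $I$ consists of the $\alpha\in\sR_+$ with $\mathsf w\alpha<0$, and $-\mathsf w$ permutes it. Hence
\[
\Pi(g)=\prod_{\alpha\in I}\frac{\Gamma(g+s(\alpha))}{\Gamma(g+s(\mathsf w\alpha))}=\prod_{\alpha\in I}\frac{\Gamma(g+s(\alpha))}{\Gamma(g-s(\alpha))}.
\]
The indicator functions satisfy $1_{\mathcal A}=1_{\sR_+}-1_{\sR_++\delta}$ and $1_{\sR_+}-1_{\mathsf w\sR_+}=1_I-1_{-I}$. It follows that $\Pi$ also solves \eqref{diffeq}. Thus $R/\Pi$ is a periodic rational function of $g$, hence a constant. The polynomial $\Pi$ is monic of degree $2r\hgt\beta$, since $\sum_{\alpha\in I}\alpha=(\hgt\beta)\beta$. The constant is therefore the residue of $\varphi^\infty_{r\beta}$, where $\varphi^\infty_\gamma$ is the coefficient of $g^{2\hgt\gamma}$ in $\varphi_\gamma$.

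By \eqref{rec}, $\cE(\gamma)\varphi^\infty_\gamma=\sum_j\varphi^\infty_{\gamma-\alpha_j}$. This is the familiar recursion for the norms of a Whittaker vector. In detail, let $S_\gamma$ be the Shapovalov form on $M_\gamma$. The $j$-th simple raising operator maps $S_\gamma^{-1}\varepsilon$ to $S_{\gamma-\alpha_j}^{-1}\varepsilon$, and the other positive root vectors annihilate it. The Casimir identity $\sum_{\alpha>0}\mathsf f_\alpha\mathsf e_\alpha=-\cE(\gamma)$ on $M_\gamma$, with dual bases $\mathsf e_\alpha,\mathsf f_\alpha$ of $\mathfrak n_\pm$, then gives $\varphi^\infty_\gamma=(-1)^{\hgt\gamma}\varepsilon(S_\gamma^{-1}\varepsilon)$.

By (F2), at generic points of $H_{\beta,r}$ the kernel of $S_{r\beta}$ is spanned by the singular vector $\mathsf v$. So the residue of $\varphi^\infty_{r\beta}$ is $\pm\varepsilon(\mathsf v)^2/\dot S_{r\beta}(\mathsf v,\mathsf v)$, where the dot is a derivative transversal to the hyperplane. The numerator is $\pm1$ and the denominator is a polynomial.
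\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}
Formula \eqref{iter} follows from \eqref{shift} and $f_g=f_{1-g}$. Let $g=a+b\kappa$, and suppose that \eqref{polar} fails. Then $\hgt\beta>n|b|$, because $n$ does not divide $\hgt\beta$, and so $\alpha=\beta-b\delta$ belongs to $I$. It contributes the factors $a+r-j$, $1\leq j\leq2r$, to \eqref{res}, and one of these vanishes. Thus $H_{\beta,r}$ is not a pole.

On a compact subset of $\C^n\times\C^*$, the equation $s(\beta)=r$ bounds each of $\hgt\beta$ and $r$ in terms of the other. So the family \eqref{polar} is locally finite. Convergence is proved in Appendix~\ref{app:conv}.\qed

\subsection{Proof of Theorem~\ref{thm:Jack}}
We begin with (c). Fix $\kappa_0\notin\QQ$ and put $g_0=a+b\kappa_0$, $s_0=\lambda+g_0\rho$ and $\nu=\lambda+a\rho$. The vector $\nu$ is ordered. The real roots with $s_0(\beta)\in\Z$ are
\begin{equation}
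\label{intr}
\beta=\bar\beta-b(\rho\cdot\bar\beta)\delta,\qquad\text{with}\quad s_0(\beta)=\nu\cdot\bar\beta,\quad\hgt\beta=(1-nb)\,\rho\cdot\bar\beta .
\end{equation}

{\em The case $b\geq1$.} A positive root in \eqref{intr} has $\bar\beta<0$, so $s_0(\beta)\leq0$. Thus no $H_{\beta,r}$ passes through $(s_0,\kappa_0)$, and \eqref{Pdef} may be evaluated by \eqref{iter}. The exponents in \eqref{iter} are $a+s_0(\beta)$ with $\beta\in\sR_+$ and $\hgt\beta<nb$. By \eqref{intr}, the only integers among them are $\lambda_{j+1}-\lambda_j\leq0$. The numbers $ng+k\kappa$ are not rational at any step. So the averages are non-degenerate.

{\em The case $b\leq0$.} Let $\cL$ be the finite set of all $\gamma=\bar\gamma-b(\rho\cdot\bar\gamma)\delta$ with $\nu-\bar\gamma\in S_n\nu$; these satisfy $\gamma\geq0$. For $\gamma\in\cL$ let $\mathcal F_\gamma=q^\gamma f_g(\,\cdot\,|s-\bar\gamma)$, with $(g,s,\kappa)$ near $(g_0,s_0,\kappa_0)$. By Lemma~\ref{lem:res}, a polar hyperplane of $\mathcal F_\gamma$ through this point has $\beta$ as in \eqref{intr} and $r=(\nu-\bar\gamma)\cdot\bar\beta$. The residue on it is a multiple of $\mathcal F_{\gamma+r\beta}$, and $\gamma+r\beta\in\cL$.

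Let $\tilde{\mathcal F}_\gamma$ be the linear combination of these series whose coefficient of $q^{\gamma'}$ is $\delta_{\gamma\gamma'}$ for $\gamma'\in\cL$. At a generic point of one of the hyperplanes, subtracting the polar parts gives a regular unitriangular basis of the span, so $\tilde{\mathcal F}_\gamma$ is regular there. Its coefficients are thus rational functions with no polar divisor through $(g_0,s_0,\kappa_0)$, and so they are regular at that point. Also $f_g=\sum_{\gamma\in\cL}\varphi_\gamma\tilde{\mathcal F}_\gamma$.

Now set $\kappa=\kappa_0$ and $s=\lambda+g\rho$. Suppose that some $\varphi_\gamma$ with $\gamma\in\cL$ has a pole at $g=g_0$. The most singular part of $\cP_\lambda$ is then a non-zero symmetric series, and it has a term $z^\lambda q^\gamma$ of minimal height with $0\neq\gamma\in\cL$. By symmetry, $\lambda-\bar\gamma=(\nu-\bar\gamma)-a\rho$ is ordered. But $\nu-\bar\gamma$ is a permutation of $\nu$ other than $\nu$, so it has an ascent, and this ascent exceeds $|a|$ if $a<0$. This is a contradiction. Hence at $g_0$ the series $z^{-\lambda}\Delta^g\cP_\lambda$ is a linear combination of the $\tilde{\mathcal F}_\gamma$.

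Finally, restrict to $g=a+b\kappa$ with $s$ free. The hyperplanes above have $\hgt\beta>n|b|$, and $r$ is a positive difference of two entries of $\nu$, so $r\geq\max(a,1-a)$. By Theorem~\ref{thm:lattice}, the restricted $\mathcal F_\gamma$ are regular at $(s_0,\kappa_0)$, and their values span the same space as those of the $\tilde{\mathcal F}_\gamma$. This gives the formula in (c), with $\mu=\lambda-\bar\gamma$ and with rational $d_\mu$ regular at $\kappa_0$. The exponents in \eqref{iter} involve only roots of height less than $n|b|$, so none is an integer, and the averages are again non-degenerate.

{\em Parts (a) and (b).} By (c) and Theorem~\ref{thm:lattice}, $\cP_\lambda$ converges absolutely for $|z_1|>\cdots>|z_n|>|pz_1|$. After multiplication by a polynomial in $\kappa$ with rational zeros, chosen locally in $\kappa\neq0$, the convergence is locally uniform. The domain of absolute convergence of a symmetric Laurent series is symmetric and logarithmically convex, so it contains the region in (a). Part (b) holds for the formal series by Section~\ref{sec:Jack}, and hence for its sum.\qed

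\subsection{Proof of Theorem~\ref{thm:sharp}}
\subsubsection{Part (a)}
For irrational $\kappa$, the hyperplanes $s(\beta)=r$ in $\C^n$ are distinct. On such a hyperplane, a factor of $\Pi(g)$ with $\bar\alpha\neq\bar\beta$ is non-constant. A factor with $\bar\alpha=\bar\beta$ lies in $g+\Z+\kappa\Z$, so it is non-zero. As $N_{\beta,r}R=\Pi$, the residue does not vanish. Thus $c$ would have to vanish wherever $s_1-s_2=r-m\kappa$ with $r\geq1$ and $m\geq0$. These values are dense in $\R$, which forces $c\equiv0$.\qed

\subsubsection{Part (b)}
Put $a'=a+G$, so that $a'>|a|$. For $\alpha=e_j-e_i+\ell\delta$ and $h=j-i$, we have on the line
\begin{equation}
\label{online}
s(\alpha)=\ell\kappa-h(g+G)=(\ell-hb)\kappa-ha'.
\end{equation}
Take $\beta=e_n-e_1+m\delta$. The line meets $H_{\beta,r}$ transversally at $(g_*,\kappa_*)$, where
\[
\kappa_*=\Omega_1/\Omega_2,\qquad\Omega=\bigl(r+(n-1)a',\ m-(n-1)b\bigr).
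\]
Call $(r,m)$ {\em good} if, for integers $\ell$ and $h$, the relation $\ell\kappa_*-hg_*\in\Z$ implies $\ell-hb\in\Omega_2\Z$.

{\em Step 1: every positive number is a limit of $\kappa_*$ along good pairs with $m\to\infty$.} Suppose first that $(a,b)\notin\QQ^2$. Take $m$ prime to $n-1$. Of two consecutive values of $r$, at least one gives an irrational $\kappa_*$. Since $m\kappa_*-(n-1)g_*\in\Z$, the relation then forces $(h,\ell)\in(n-1,m)\Z$, so the pair is good.

Suppose next that $(a,b)\in\QQ^2$, and let $\mathcal M=\Z^2+(a,-b)\Z$. The relation says that a vector of $\mathcal M$ with second entry $\ell-hb$ is proportional to $\Omega$. So the pair is good if $\Omega$ is primitive in $\mathcal M$. The vector $\Omega$ runs over a coset of $\Z^2$. As $\mathcal M/\Z^2$ is cyclic, in a suitable basis of $\mathcal M$ this coset is defined by a congruence on the second coordinate only. Take the first coordinate to be plus or minus a large prime not dividing the second. This gives primitive vectors with dense directions.

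From now on $(r,m)$ is good, $m$ is large, and $\kappa_*$ lies in a fixed compact subset of $J$.

{\em Step 2: any other $H_{\alpha,r'}$ through the point with $r'\alpha\leq r\beta$ contains the line.} By goodness and \eqref{online}, $\ell=k\Omega_2+hb$ and $r'=k\Omega_1-ha'$ with $k\in\Z$. The case $k<0$ is excluded by $\ell\geq0$, and for $k=0$ the hyperplane contains the line. For $k\geq1$,
\[
\ell r'=k^2\Omega_1\Omega_2-kh\Omega_2(a'-b\kappa_*)-h^2a'b .
\]
Since $a'-b\kappa_*>0$, for large $m$ this has a strict minimum at $k=1$, $h=n-1$, that is, at $(\alpha,r')=(\beta,r)$. But $r'\alpha\leq r\beta$ requires $\ell r'\leq mr$.

{\em Step 3: $\Pi(g_*)\neq0$ at the point.} Let $\alpha\in I$. Then $1\leq h\leq n-1$, and $\bar\alpha\cdot\bar\beta$ is $2$ if $h=n-1$ and $1$ otherwise. Suppose that $g_*+s(\alpha)$ is an integer. Goodness, applied with $h-1$, gives $\ell-(h-1)b=k\Omega_2$ for some $k\in\Z$, and
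\[
g_*+s(\alpha)=kr+\bigl(k(n-1)-h\bigr)a'+a .
\]
For $k\leq0$ this is negative. The case $k=1$, $h=n-1$ would give $a,b\in\Z$. In all other cases the value exceeds $kr$, and $k\geq\bar\alpha\cdot\bar\beta$. So no factor in \eqref{res} vanishes.

{\em Step 4: conclusion.} Regard $\varphi_{r\beta}$ at $s=\lambda+g\rho$ as a rational function of $(g,\kappa)$, and suppose that the line is not a pole. By Lemma~\ref{lem:res} and Step~2, the function $(s(\beta)-r)\varphi_{r\beta}$ is regular at $(g_*,\kappa_*)$, and it equals $R$ where $s(\beta)=r$. It does not vanish at the point, by Step~3 and $N_{\beta,r}R=\Pi$. So the restriction of $\varphi_{r\beta}$ to the line has a pole at $\kappa_*$. The coefficients of $\Delta^{\pm g}$ are polynomial in $g$, so a coefficient of $\cP_\lambda$ has a pole there too. By Step~1 these poles are dense in $J$.

Now let $b>0$. If \eqref{online} is constant in $\kappa$ for a positive root, then $h>0$ and $s(\alpha)<0$. So the line lies in no $H_{\alpha,r'}$ and is not a pole. Moreover, for $\gamma=\bar\gamma+\ell\delta$ with $\ell\geq1$,
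\[
\cE(\gamma)=\tfrac12\bar\gamma\cdot\bar\gamma-a'\rho\cdot\bar\gamma-\kappa(b\,\rho\cdot\bar\gamma+\ell).
\]
This does not vanish identically in $\kappa$, because the constant term vanishes only if $\rho\cdot\bar\gamma\geq0$. Hence, for all but countably many $\kappa$, \eqref{rec2} determines the part of $u_\ell$ that has the degree of $u_0$. The corresponding part of a solution $\cP$ as in the theorem would be $c(\kappa)\cP_\lambda$. Then $c$ would vanish at the dense set of poles, and so identically.\qed

\section{Concluding remarks}
\label{sec:remarks}
\noindent{\bf 1.} The integrals \eqref{iter} are established for small $q$; in the rest of the regions in Theorems~\ref{thm:lattice} and~\ref{thm:Jack} the solutions are their analytic continuations. For $g=\kappa$, the formula of \cite{AL20} has fewer integrations, and its contours work directly on the unit torus. We do not have such contours for \eqref{S}.

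\noindent{\bf 2.} Theorem~\ref{thm:Jack} allows poles on a discrete set of rational $\kappa\neq0$. We have not determined which of them occur. We have also not found closed formulas for the coefficients $d_\mu$ that appear for $b\leq0$.

\noindent{\bf 3.} At $p=0$ the series $f_g$ does not depend on $\kappa$. Thus \eqref{shift} relates the asymptotically free solutions of the trigonometric model at {\em any} two couplings.

\noindent{\bf 4.} Theorem~\ref{thm:sharp} concerns positive $\kappa$. It leaves room for formulas, presumably with infinitely many integrations, that hold for general $g$ but do not continue to the positive $\kappa$-axis.

\appendix
\section{Special functions}
\label{app:special}
There is a compact $(n-1)$-cycle $\mathcal C$ in $\{t\in(\C^*)^n:\sum_jt_j=1\}$, carrying continuous branches of all $\log t_j$, such that
\[
\int_{\mathcal C}\prod_{j=1}^nt_j^{\omega_j-1}\,dt_2\cdots dt_n=\frac{\prod_j(1-\ee^{-2\pi\ii\omega_j})\Gamma(\omega_j)}{\Gamma(\omega_1+\cdots+\omega_n)}
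\]
for all $\omega\in\C^n$ \cite[Section~6]{B10}. For $n=2$ it is Pochhammer's double loop. We also use Kronecker's identity
\begin{equation}
\label{Kron}
\sum_{m\in\Z}\frac{x^m}{1-p^mw}=\frac{(p;p)^2\,\theta(xw)}{\theta(x)\theta(w)}\qquad(|p|<|x|<1).
\end{equation}

\section{The determinant in Lemma~\ref{lem:trace}}
\label{app:det}
Since $c$ does not depend on the module, we may compute it in the semi-infinite wedge space of $\C^n[\xi^{\pm1}]$, which has level $1$. The vacuum is the wedge of all $\xi^me_j$ with $m\geq0$.

Let $\sD$ multiply $\xi^me_j$ by $-z_jp^{-m}/\zeta$, and normalize its action on the wedge space to fix the vacuum. In each charge sector $\sD$ is a multiple of $\sq$, and its trace is $\prod_j\theta(\zeta/z_j)$. The computation \eqref{trc}, with the identity in place of $\Phi_g$, gives
\begin{equation}
\label{Fock}
\Tr\bigl(\pi(B_+)^{-1}\sD\,\pi(B_-)\bigr)=\ee^c\prod_j\theta(\zeta/y_j).
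\end{equation}

Truncate the triangular matrices $B_\pm$ to the modes $-N\leq m<N$. The truncations have determinant $1$. Expanding in minors shows that the left-hand side of \eqref{Fock} is the coefficientwise limit of
\[
\frac{\det(1+B_+^{-1}\sD B_-)}{\det(\sD|_{m\geq0})}=\frac{\det(B_+B_-^{-1}+\sD)}{\det(\sD|_{m\geq0})}.
\]
Every $n\times n$ block of $B_+-B_-$ equals $U-L$. Also $B_-^{-1}/(1-1/\xi)=L^{-1}(1-X/\xi)^{-1}$. Hence the $(m',m)$ block of $B_+B_-^{-1}-1$ is $(X-1)X^{m+N}$, independently of $m'$. This perturbation has rank at most $n$, and
\[
\det(B_+B_-^{-1}+\sD)=\det(1+\sD)\,\det\Bigl(1+\sum_{m=-N}^{N-1}(X-1)X^{m+N}(1-\hat zp^{-m}/\zeta)^{-1}\Bigr).
\]
The first factor, divided by $\det(\sD|_{m\geq0})$, tends to $\prod_j\theta(\zeta/z_j)$. In the second, multiply the matrix by $X^{-N}$, which has determinant $1$. Its $j$-th column becomes the function
\[
x^N+(1-x)\sum_{m=-N}^{N-1}\frac{x^m}{1-p^m\zeta/z_j},
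\]
evaluated at $x=X$ and applied to $e_j$. This function converges locally uniformly for $|p|<|x|<1/|p|$. By \eqref{Kron} its limit is
\[
\frac{(1-x)(p;p)^2}{\theta(x)}\cdot\frac{\theta(x\zeta/z_j)}{\theta(\zeta/z_j)} .
\]
The first fraction equals $1$ at $x=1$, so its value at the unipotent matrix $X$ has determinant $1$. The convergence is locally uniform in $(z,\zeta,p)$ away from the zeros of the $\theta(\zeta/z_j)$, and so it also holds coefficientwise. Thus \eqref{Fock} equals $\det\Theta(\zeta)$.

\section{Convergence in Theorem~\ref{thm:lattice}}
\label{app:conv}
Let $g=a+b\kappa$, with $s$ in a compact set and $\kappa$ in a closed disc $\mathcal D\subset\C^*$. By local finiteness of \eqref{polar}, there is a finite product $P(s,\kappa)$ of the corresponding linear forms such that all $P\varphi_\gamma$ are analytic there. Fix $\varrho>1$ and put
\[
c_\varrho=\max_{\kappa\in\mathcal D}|g(g-1)|\sum_{\beta\in\sR_+}\sum_{k\geq1}k\varrho^{-k\hgt\beta},\qquad\cE_N=\min_{\gamma\geq0,\ \hgt\gamma=N}|\cE(\gamma)| .
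\]
For any fixed $N_0$, induction in \eqref{rec} gives
\begin{equation}
\label{est}
\log|P\varphi_\gamma|\leq O(1)+\hgt\gamma\,\log\varrho+\sum_{N_0<N\leq\hgt\gamma}\log^+(c_\varrho/\cE_N).
\end{equation}

Suppose that $|\cE(\gamma)|<c_\varrho$ for some $\gamma=\bar\gamma+\ell\delta$ of large height $N$. Then $|\bar\gamma|=O(\sqrt{\ell+1})$. Hence $\ell\geq N/(2n)$, and $\Im\kappa=O(N^{-1/2})$. On the circle $\partial\mathcal D$, the $N$-th summand in \eqref{est} is thus supported on arcs of total length $O(N^{-1/4})$.

There are $O(N^{n-1})$ such $\gamma$, and for each of them $|\cE(\gamma)|^{-1/2}$ has a uniformly bounded integral over $\partial\mathcal D$. The inequality $\log^+x\leq2n\log N+2N^{-n}\sqrt x$ now shows that the $N$-th summand has integral $O(N^{-1/4}\log N)$ over $\partial\mathcal D$.

The left-hand side of \eqref{est} is subharmonic in $\kappa$. By the Poisson inequality it is at most $(\log\varrho+o(1))\hgt\gamma$, uniformly in $s$ and on smaller discs. Since $\varrho>1$ is arbitrary, $Pf_{a+b\kappa}$ converges locally uniformly for $|q_j|<1$.

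\end{document}
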